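\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathcal T^{\varpi}}
\newcommand{\DD}{\mathcal D^{\varpi}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sV}{\mathsf V}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Pointwise regularity of temperature fronts]{Conservation of the pointwise regularity of temperature fronts for the 2D viscous Boussinesq system}
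\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study temperature fronts for the 2D viscous Boussinesq system with no heat diffusion and with a velocity of finite energy. We prove that the regularity of a front is conserved particle by particle. For any $s>1$, the front is $C^s$ at a given particle at time $t$ if and only if it is so initially, provided that the data have one-sided Taylor expansions of order $s-2$ at this one particle. No regularity is required elsewhere. For a patch of constant temperature the equivalence holds between any two positive times, for every measurable patch of finite area and every $L^2$ velocity. The order $s-2$ is optimal, and we give a necessary and sufficient condition on the initial velocity for the corresponding regularity of the flow. The $C^{k,\gamma}$ and $W^{2,\infty}$ persistence results of Chae, Miao and Xue follow under weaker hypotheses.
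\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the viscous, non-diffusive Boussinesq system in the plane,
\begin{equation}\label{B}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0,\\
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\theta e_2,\\
\divg u=0,\qquad (\theta,u)|_{t=0}=(\theta_0,u_0).
\end{cases}
\end{equation}
It describes a fluid with velocity $u$ and pressure $p$, driven by the buoyancy of a transported temperature $\theta$. Smooth solutions are global by the work of Chae \cite{Cha} and Hou and Li \cite{HL}. Our standing assumption is
\begin{equation}\label{data}
u_0\in L^2(\R^2),\qquad \divg u_0=0,\qquad \theta_0\in L^2\cap L^\infty(\R^2).
\end{equation}
Danchin and Paicu \cite[Th\'eor\`eme 1.2]{DP} proved that there is then a unique global solution with $\theta\in C(\R_+;L^2)$ and $u\in C(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;H^1)$, and that $u\in\widetilde L^1_{\rm loc}(\R_+;H^2)$. Such a velocity has a unique flow $X_t$ of area-preserving homeomorphisms, and $\theta(t)=\theta_0\circ X_t^{-1}$; see \cite{CL,BCD}.

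If $\theta_0$ jumps across the boundary of a set $D_0$, then $\theta(t)$ jumps across the boundary of $D(t)=X_t(D_0)$. The temperature front problem asks how regular $\partial D(t)$ is. Its model is the vortex patch problem, solved by Chemin \cite{Che} and by Bertozzi and Constantin \cite{BC}. For \eqref{B}, Danchin and Zhang \cite{DZ} propagated $C^{1,\gamma}$ regularity, and Gancedo and Garc\'ia-Ju\'arez \cite{GG} reached $W^{2,\infty}$ and $C^{2,\gamma}$.

All orders were obtained by Chae, Miao and Xue \cite[Theorem 1.1]{CMX}. They take a bounded simply connected domain $D_0=\{\varphi_0>0\}$, $\theta_0=\bar\theta_01_{D_0}$ with $\bar\theta_0$ bounded, and $u_0\in H^1$. They propagate $C^{1,\gamma}$ regularity, and also $W^{2,\infty}$ regularity if $\bar\theta_0$ is H\"older continuous and $u_0\in W^{1,q}$ with $q>2$. For $k\ge2$ and $0<\gamma<1$ they propagate $C^{k,\gamma}$ regularity when
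\begin{equation}\label{CMX}
\bar\theta_0\in C^{k-2,\gamma}(\overline{D_0}),\qquad (\nabla^\perp\varphi_0\cdot\nabla)^ju_0\in W^{1,q}(\R^2)\quad(0\le j\le k-1).
\end{equation}
Lazar, Xue and Yang \cite{LXY} extended this to fractional dissipation and large Prandtl number, with the same type of hypothesis on $u_0$. For three dimensions see \cite{GG3,LLX,MY}; the last paper also discusses the classes $W^{k,\infty}$.

These theorems start from a boundary which is regular everywhere, and they show only that regularity is not lost. For vortex patches, regularity is also known to persist away from a closed singular set \cite[Chapter 9]{Che}, \cite{Dan}. We show that for \eqref{B} regularity at a \emph{single point} is neither lost nor gained.

\begin{definition}\label{def}
Let $s>1$, let $D\subset\R^2$ be measurable and let $x_*\in\R^2$.
\begin{enumerate}[(1)]
\item $D$ is \emph{$C^s$ at $x_*$} if there are a constant $C$ and a smooth function $\varphi$, with $\varphi(x_*)=0$ and $\nabla\varphi(x_*)\ne0$, such that near $x_*$ the sets $D$ and $\{\varphi>0\}$ agree almost everywhere outside $\{|\varphi(x)|\le C|x-x_*|^s\}$.
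\item A function $f$ has \emph{one-sided expansions of order $s-2$} at $x_*$, relative to $D$, if there are polynomials $P^\pm$ and $q>2$ such that, for small $r$,
\[
\Big(\frac1{r^2}\int_{B_r(x_*)}|f-P^+1_D-P^-1_{D^c}|^q\dd x\Big)^{1/q}\le Cr^{s-2}\eta(r).
\]
Here $\eta=1$ if $s\notin\N$. If $s\in\N$, then $\eta$ is some positive concave nondecreasing function with $\int_0^1\eta(r)\,r^{-1}\dd r<\infty$.
\end{enumerate}
\end{definition}

For $s\in\N$, (1) is the pointwise form of $W^{s,\infty}$. Condition (2) is a one-sided version of the pointwise classes of Calder\'on and Zygmund \cite{CZ}. Our main result is the following.

\begin{theorem}\label{thm:front}
Assume \eqref{data}. Let $D_0$ be measurable, $x(t)=X_t(x_0)$, $s>1$ and $t_0\ge0$. Suppose that $\theta(t_0)$ has one-sided expansions of order $s-2$ at $x(t_0)$ relative to $D(t_0)$. If $t_0=0$, suppose the same of $u_0$. Then for every $t>0$,
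\[
D(t)\text{ is $C^s$ at }x(t)\quad\Longleftrightarrow\quad D(t_0)\text{ is $C^s$ at }x(t_0).
\]
\end{theorem}

For a patch and $t_0>0$ there is no hypothesis left. Let $h(D,x)$ be the supremum of the $s$ for which $D$ is $C^s$ at $x$, with $h(D,x)=1$ if there is none.

\begin{corollary}\label{cor:patch}
Let $\theta_0=1_{D_0}$ with $D_0$ measurable and of finite area, and let $u_0\in L^2$ be any divergence-free field. For all $x_0$ and $s>1$, the property that $D(t)$ is $C^s$ at $X_t(x_0)$ does not depend on $t>0$. In particular, the exponent $h(D(t),X_t(x_0))$ and the multifractal spectrum $s\mapsto\dim_H\{x:h(D(t),x)=s\}$ are constant for $t>0$.
\end{corollary}

The estimates are quantitative, and so they also give persistence in the usual classes.

\begin{corollary}\label{cor:unif}
Assume \eqref{data}. Let $k\ge1$, $0<\gamma\le1$, $s=k+\gamma$, and let $D(t_0)$ be a bounded $C^{k,\gamma}$ domain. Suppose that one of the following holds.
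\begin{enumerate}[(1)]
\item The hypotheses of Theorem \ref{thm:front} hold uniformly at the points of $\partial D(t_0)$.
\item $t_0=0$, $k\ge2$ and $\gamma<1$. Moreover, for some $C^{k,\gamma}$ defining function $\varphi_0$ of $D_0$, the restrictions of $u_0$ and $\theta_0$ to almost all level curves of $\varphi_0$ near $\partial D_0$ are uniformly bounded in $C^{k-2,\gamma}$.
\end{enumerate}
Then $\partial D(t)\in C^{k,\gamma}$ for all $t>0$. The bounds are locally uniform in $t\in(0,\infty)$, and in $t\in[0,\infty)$ if $t_0=0$.
\end{corollary}

\begin{remark}
This contains all the statements on the front in \cite[Theorem 1.1]{CMX}. The $C^{1,\gamma}$ statement is case (1) with $P^\pm=0$, since $H^1\subset L^q$ for all $q\in[2,\infty)$. The $W^{2,\infty}$ statement is case (1) with $s=2$, since $W^{1,q}\subset C^{1-2/q}$. Finally, \eqref{CMX} implies (2). In case (2) the velocity has only $k-2+\gamma$ tangential derivatives near the front and no normal regularity, so that vortex sheets are allowed.
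\end{remark}

These results come from a theorem on the flow. Put $Q_r=(-r,r)^2$. A \emph{gauge} is a positive nondecreasing function $\varpi$ on $(0,1]$ such that $\varpi(r)/r^m$ is nonincreasing for some $m$. We write $f\in\TT$ if there are $\epsilon>0$, $N$ and $C$ such that $f$ is $C^\epsilon$ near $0$ and, for every small $r$, some function $P_r=\sum_{j<N}a_{j,r}(y_2)y_1^j$ satisfies
\[
\|(f-P_r)(r\,\cdot)\|_{C^\epsilon(Q_1)}\le C\varpi(r).
\]
We write $g\in\DD$ if $g=\divg F$ near $0$ with $F\in\TT$. For $\varpi=r^{s-1}$, these classes express regularity at the origin in the direction $y_1$, of order $s-1$ and $s-2$ respectively.

A \emph{chart} at time $t_0$ is a local diffeomorphism $\Phi$ with H\"older continuous gradient, $\det\nabla\Phi=1$ and $\Phi(0)=X_{t_0}(x_0)$. We set
\[
\Psi(t)=X_t\circ X_{t_0}^{-1}\circ\Phi,\qquad \Theta=\theta(t)\circ\Psi(t).
\]
The function $\Theta$ does not depend on $t$. Whenever the time $t=0$ is involved, we assume that
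\begin{equation}\label{H}
\text{the stream function of $u_0$ is H\"older continuous near $x_0$.}\tag{H}
\end{equation}
This is true if $u_0\in L^q$ near $x_0$ for some $q>2$.

\begin{theorem}\label{thm:flow}
Assume \eqref{data}. Let $\varpi$ be a gauge and suppose that $\Theta\in\DD$.
\begin{enumerate}[(1)]
\item If $t_0>0$ and $\nabla\Phi\in\TT$, then $\nabla\Psi(t)\in\TT$ for all $t>0$.
\item Under \eqref{H}, any two of the following properties imply the third:
\[
{\rm(a)}\ \nabla\Psi(0)\in\TT;\qquad{\rm(b)}\ u_0\circ\Psi(0)\in\DD;\qquad{\rm(c)}\ \nabla\Psi(t)\in\TT\text{ for one, hence all, }t>0.
\]
\end{enumerate}
\end{theorem}

Thus, in a regular initial chart, (b) is necessary and sufficient for the regularity of the flow. For the front itself, neither the order $s-2$ nor the Dini condition can be relaxed.

\begin{theorem}\label{thm:sharp}
Let $D_0$ be a smooth bounded domain which coincides with $\{x_2>0\}$ near the origin, and let $s>1$. If $s\notin\N$, let $\varrho(r)=r^{s-2}$ and $s_1>s$. If $s\in\N$, let $\varrho(r)=r^{s-2}/\log(e/r)$ and $s_1=s$.
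\begin{enumerate}[(1)]
\item There is a divergence-free field $u_0$, supported in $B_1(0)$, with $|u_0(x)|\le C\varrho(|x|)$, such that for $\theta_0=1_{D_0}$ the set $D(t)$ is not $C^{s_1}$ at $X_t(0)$ for any $t>0$.
\item If $s\ge2$, there is a function $R$, supported in $B_1(0)$, with $|R(x)|\le C\varrho(|x|)$, such that for $u_0=0$ and $\theta_0=1_{D_0}+R$ the same failure occurs for almost every small $t>0$.
\end{enumerate}
\end{theorem}

For $s=2$ the velocity in (1) is continuous and belongs to $H^1$. Such a velocity can therefore make the curvature of a smooth patch unbounded instantly and for all time.

\begin{remark}
We do not characterize the initial velocities which keep one prescribed front regular: the necessity in Theorem \ref{thm:flow} concerns the flow. We also do not treat $q=2$ in Definition \ref{def}.
\end{remark}

The proof does not use the good unknown or the paradifferential striated estimates of \cite{CMX}. We work in Lagrangian coordinates, as is done for density patches in \cite{DM}. There the temperature is independent of time, and the pressure solves an equation of Cauchy--Riemann type. We measure the distance of the unknowns, on $Q_r$, to polynomials in $y_1$ whose coefficients depend on $t$ and $y_2$. Such partial polynomials appear in the Schauder theory of Dong and Kim \cite{DK}, and the iteration over scales is that of Campanato \cite{Cam} and Caffarelli \cite{Caf}.

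Two observations are specific to our problem. First, on a short time interval the estimate closes if $\nabla\Psi$ is known at \emph{any} one time of the interval. Second, at almost every positive time the velocity is better than an initial datum needs to be. Together they let regularity travel backward as well as forward in time.

Section \ref{sec:prel} collects the tools. We prove Theorem \ref{thm:flow} in Section \ref{sec:flow}, Theorem \ref{thm:front} and its corollaries in Section \ref{sec:front}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The linear lemmas are proved in Section \ref{sec:lin}, and the basic velocity bounds in the appendix.

\section{Preliminaries and auxiliary lemmas}\label{sec:prel}

\subsection{Approximation by polynomials in $y_1$}
Fix a small $\epsilon\in(0,\frac14)$. Let $\osc_{Q}(f,h)$ be the supremum of $|f(y)-f(y')|$ over $y,y'\in Q$ with $|y-y'|\le h$, and put
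\[
\|f\|_r=\sup_{Q_r}|f|+\int_0^\infty\osc_{Q_r}(f,\rho r)\,\rho^{-1-\epsilon}\dd\rho .
\]
This is the norm of $f(r\,\cdot)$ in $B^\epsilon_{\infty,1}(Q_1)$, a space which lies between $C^{\epsilon'}$ and $C^\epsilon$ for $\epsilon'>\epsilon$. It is submultiplicative and nondecreasing in $r$, and
\begin{equation}\label{small}
\|f-f(0)\|_{\lambda r}\le C\lambda^\epsilon\|f\|_r\qquad(0<\lambda\le1).
\end{equation}
For $n\ge0$ define
\begin{align*}
E_n(f,r)&=\inf\{\|f-P\|_r:\ \partial_1^nP=0\text{ in }Q_r\},\\
E_n^-(g,r)&=\inf\{\|F\|_r:\ \partial_1^n(g-\divg F)=0\text{ in }Q_r\}.
\end{align*}
For vectors and matrices we sum over components. These seminorms are nondecreasing in $r$ and nonincreasing in $n$, and $E_0(f,r)=\|f\|_r$. A H\"older function $f$ belongs to $\TT$ exactly when $E_N(f,r)\le C\varpi(r)$ for small $r$, for some $\epsilon$ and $N$. We may always decrease $\epsilon$ and increase $N$. From the definitions and integration in $y_1$,
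\begin{equation}\label{elem}
E_n^-(\divg F,r)\le E_n(F,r),\qquad E_n^-(f,r)\le CrE_n(f,r),\qquad E_{n+1}(f,r)\le CrE_n(\partial_1f,r).
\end{equation}

Let $\Pi_n$ be Lagrange interpolation in $y_1$ at $n$ equally spaced interior points of $(-r,r)$, with $\Pi_0=0$. It is a bounded projection onto the polynomials in $y_1$ of degree less than $n$. Hence $\|f-\Pi_nf\|_r\le CE_n(f,r)$. Also, $r^j\|a_j\|_r\le C\|P\|_r$ if $P=\sum_{j<n}a_j(y_2)y_1^j$.

\begin{lemma}\label{lem:alg}
For $0\le j\le n$ and $0<\lambda\le1$,
\begin{align}
E_n(fg,r)&\le C\sum_{i=0}^nE_i(f,r)E_{n-i}(g,r),\label{prod}\\
E_j(f,\lambda r)&\le C\lambda^jE_j(f,r)+CE_n(f,r).\label{march}
\end{align}
\end{lemma}

\begin{proof}
Write $f=\sum_{i=0}^nf_i$, with $f_i=(\Pi_{i+1}-\Pi_i)f$ for $i<n$ and $f_n=f-\Pi_nf$. Then $\|f_i\|_r\le CE_i(f,r)$. Decompose $g$ likewise. If $i+l<n$, then $f_ig_l$ has degree less than $n$ in $y_1$. Otherwise $\|f_ig_l\|_r\le CE_i(f,r)E_{n-i}(g,r)$. This gives \eqref{prod}.

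For \eqref{march}, a form of Marchaud's inequality, write $f=\Pi_jf+P+f_n$, where $\|P\|_r\le CE_j(f,r)$. The monomials of $P$ of degree at least $j$ have norm at most $C\lambda^j\|P\|_r$ on $Q_{\lambda r}$. The others do not contribute to $E_j$.
\end{proof}

\begin{lemma}\label{lem:iter}
Fix $\lambda\in(0,1)$ and $m>0$. Let $Y\ge0$ and $w>0$ be finite nondecreasing functions on $(0,r_1]$ with
\[
w(\lambda r)\ge\lambda^mw(r),\qquad Y(\lambda r)\le\tfrac12\lambda^mY(r)+S(r).
\]
Then, with $C=2\lambda^{-m}$,
\[
\sup\frac Yw\le C\Big(\frac{Y(r_1)}{w(r_1)}+\sup\frac Sw\Big),\qquad \limsup_{r\to0}\frac Yw\le C\limsup_{r\to0}\frac Sw .
\]
\end{lemma}

\begin{proof}
Iterate $(Y/w)(\lambda r)\le\frac12(Y/w)(r)+\lambda^{-m}(S/w)(r)$.
\end{proof}

Given a gauge, we normalize it so that $\varpi\le1$, take $N$ large, and put
\begin{equation}\label{mu}
\mu=\varpi^{1/N},\qquad\text{so that}\qquad\mu(\lambda r)\ge\lambda^{1/2}\mu(r)\quad(0<\lambda\le1).
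\end{equation}
For $j\ge1$ we can choose $\lambda$ with $C\lambda^j\le\frac12\lambda^{j/2}$. Thus \eqref{march} and Lemma \ref{lem:iter} show that, for $0\le j\le N$,
\begin{equation}\label{allj}
f\in\TT\ \Longrightarrow\ E_j(f,r)\le C\mu(r)^j,\qquad g\in\DD\ \Longrightarrow\ E_j^-(g,r)\le C\mu(r)^j.
\end{equation}

The next lemma produces Taylor expansions on the line $y_2=0$.

\begin{lemma}\label{lem:taylor}
Let $\sigma>0$, $d=\lceil\sigma\rceil$ and $r_1\le\frac12$. Let $\varpi$ be a gauge with $\varpi(r)/r^\sigma$ nondecreasing. If $\|f\|_{r_1}<\infty$ and $E_N(f,r)\le\delta\varpi(r)$ for $r\le r_1$, then there is a polynomial $P$ such that
\[
|f(\xi,0)-P(\xi)|\le|\xi|^d\Big(C'+C\delta\int_{|\xi|}^1\frac{\varpi(\rho)}{\rho^{d+1}}\dd\rho\Big),\qquad0<|\xi|<r_1.
\]
Here $C=C(N,\sigma,\varpi)$. The constant $C'$ and the coefficients of $P$ are bounded in terms of these data and of $\delta$, $r_1$, $\|f\|_{r_1}$.
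\end{lemma}

\subsection{Some auxiliary lemmas}
In the next two lemmas $n\ge1$ and $0<\lambda\le\frac12$. The constant $C$ depends only on $n$, $\epsilon$ and $\Lambda$.

\begin{lemma}\label{lem:ell}
Let $\bar\alpha\in\mathbb C^2$ satisfy $\Lambda^{-1}|\xi|\le|\bar\alpha\cdot\xi|\le\Lambda|\xi|$ for $\xi\in\R^2$. If $\|Z\|_r<\infty$ and $\bar\alpha\cdot\nabla Z=g$ in $Q_r$, then
\[
E_n(Z,\lambda r)\le C\lambda^nE_n(Z,r)+CE_n^-(g,r).
\]
\end{lemma}

\begin{lemma}\label{lem:par}
Let $\bar G$ be a constant symmetric matrix with $\Lambda^{-1}\le\bar G\le\Lambda$, and let $I=[a,b]$. Let $v\in C(I;L^2(Q_r))$ solve $\partial_tv-\divg(\bar G\nabla v)=\divg F$, where $\|\nabla v\|_r,\|F\|_r\in L^1(I)$ and $\|v\|_r\in L^2(I)$. Put
\begin{equation}\label{Vn}
\sV_n(r)=\|E_n(\nabla v,r)\|_{L^1(I)}+\|E_n(v,r)\|_{L^2(I)}.
\end{equation}
Then
\[
\sV_n(\lambda r)\le C\lambda^n\sV_n(r)+CE_n^-(v(a),r)+C\|E_n(F,r)\|_{L^1(I)}.
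\]
\end{lemma}

\begin{lemma}\label{lem:D}
A real distribution $g$ belongs to $\DD$ in each of the following cases.
\begin{enumerate}[(1)]
\item $E_0^-(g,r_0)<\infty$ for some $r_0$, and $E_N^-(g,r)\le C\varpi(r)$ for some $N$ and all small $r$.
\item $g\in L^q$ near $0$ with $q>2$, and $g=\sum_{j<N}a_j(y_2)y_1^j+R$, where $(r^{-2}\int_{Q_r}|R|^q)^{1/q}\le C\varpi(r)/r$ for small $r$.
\item $g$ is bounded and vanishes outside $\{|y_2|\le C|y|^s\}$, where $s>1$, and $\varpi(r)\ge cr^\sigma$ for some $\sigma<s$.
\end{enumerate}
\end{lemma}

Finally, we need some basic regularity of the velocity.

\begin{lemma}\label{lem:base}
Assume \eqref{data} and let $T>0$.
\begin{enumerate}[(1)]
\item $u\in L^2_{\rm loc}((0,\infty);H^2)$, and for $0<t\le T$ one has $\|u(t)\|_{L^\infty}\le Ct^{-1/2}$ and $\|u(t)\|_{C^{3/2}}\le Ct^{-5/4}$.
\item Under \eqref{H}, there are a ball $B$ centered at $x_0$ and $\epsilon_0>0$ such that
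\[
u\in L^2(0,T;C^{\epsilon_0}(B))\cap L^1(0,T;C^{1+\epsilon_0}(B)).
\]
\end{enumerate}
\end{lemma}

\section{Pointwise regularity of the flow}\label{sec:flow}

\subsection{The Lagrangian system}
Let $J$ be a compact time interval, and assume \eqref{H} if $0\in J$. Put
\[
v=u\circ\Psi,\qquad M=\nabla\Psi,\qquad A=M^{-1},\qquad G=AA^{\mathrm T},\qquad\alpha_j=A_{j1}+iA_{j2}.
\]
Since $\det M=1$, the entries of $A$ are those of $M$ up to sign. Note that $|\alpha\cdot\xi|=|A^{\mathrm T}\xi|$. Write the Helmholtz decomposition
\[
f:=\theta e_2-\divg(u\otimes u)=\nabla p+\nabla^\perp\phi,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\]
Then $\zeta=p+i\phi$ solves $(\partial_1+i\partial_2)\zeta=f_1+if_2$. We set $Z=\zeta\circ\Psi$.

The part of $\zeta$ due to $\theta$ has its gradient bounded in $L^4$. We normalize it to vanish at $X_t(x_0)$, so that it is bounded in $C^{1/2}$ near that point. The other part is a Calder\'on--Zygmund transform of $u\otimes u$. For any ball $B$, its $C^{\epsilon_0}(\frac12B)$ norm is at most $C_B(\|u\|_{C^{\epsilon_0}(B)}^2+\|u\|_{L^2}^2)$.

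Particles starting near $x_0$ stay in $\frac12B$ for a short time, with $B$ as in Lemma \ref{lem:base}(2). Afterwards Lemma \ref{lem:base}(1) applies. Hence the maps $\Psi(t)$, $t\in J$, are charts with uniformly H\"older continuous gradients. For small $\epsilon$ and $r_0$ we obtain $v\in C(J;L^2(Q_{r_0}))$ and
\begin{equation}\label{apriori}
\|M\|_{r_0}\in L^\infty(J),\qquad\|v\|_{r_0}\in L^2(J),\qquad\|\nabla v\|_{r_0}+\|Z\|_{r_0}\in L^1(J).
\end{equation}
The exponent $\epsilon$ can be chosen independently of $J$.

For $w\in H^1_{\rm loc}$, a change of variables gives Piola's identity $(\partial_lw)\circ\Psi=\partial_j(A_{jl}\,w\circ\Psi)$. Here and below we sum over repeated indices. For $t>0$ we may apply it to $\nabla u$, $u\otimes u$ and $\zeta$, and we find
\begin{equation}\label{Lag}
\begin{cases}
\partial_tM=\nabla v,\\
\partial_tv_k=\partial_j\big(G_{jl}\partial_lv_k-A_{jk}\re Z\big)+\Theta\delta_{k2},\\
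\partial_j(\alpha_jZ)=i\Theta-\partial_j\big(A_{jl}v_l(v_1+iv_2)\big).
\end{cases}
\end{equation}

\subsection{The estimate on a short time interval}
Write $\Theta=\divg F_\Theta$ with $F_\Theta\in\TT$, and let $\mu$ be as in \eqref{mu}. By \eqref{allj}, $\sT_n(r):=E_n(F_\Theta,r)\le C\mu(r)^n$ for $n\le N$. For $I=[a,b]\subset J$ define $\sV_n$ by \eqref{Vn}, and put
\[
\sM_n(r)=\sup_{t\in I}E_n(M(t),r),\qquad\sZ_n(r)=\|E_n(Z,r)\|_{L^1(I)},\qquad\sY_n=\sM_n+\sV_n+\sZ_n .
\]
The lower-order terms are collected in
\[
\sL_n=\sum_{i+j=n}\sY_i\sY_j+\sum_{i+j+l=n}\sY_i\sY_j\sY_l,
\]
where all indices are at least $1$.

We freeze the coefficients at $(t,y)=(a,0)$ and mark the frozen values with a bar. For $r_1\le r_0$ let
\[
\delta=\delta(I,r_1)=\sV_0(r_1)+\sZ_0(r_1)+\sup_{t\in I}\|M(t)-\bar M\|_{r_1}.
\]
By \eqref{small}, \eqref{apriori} and $\partial_tM=\nabla v$, we have $\delta\to0$ as $|I|+r_1\to0$, uniformly in $I\subset J$. The last two equations of \eqref{Lag} become
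\begin{equation}\label{frozen}
\begin{aligned}
\partial_tv-\divg(\bar G\nabla v)&=\divg(\mathcal R-\bar A\re Z)+\Theta e_2,\\
\bar\alpha\cdot\nabla Z&=i\Theta+\divg\mathcal S,
\end{aligned}
\end{equation}
where
\[
\mathcal R=(G-\bar G)\nabla v-(A-\bar A)\re Z,\qquad\mathcal S=-(\alpha-\bar\alpha)Z-(v_1+iv_2)Av .
\]

Each entry of $\mathcal R$ and $\mathcal S$ is a sum of products of at most three unknowns, two of which are $O(\delta)$ in the relevant norms. These two are $M-\bar M$ and $\nabla v$, or $M-\bar M$ and $Z$, or $v$ and $v$. Apply \eqref{prod} and H\"older's inequality in time. If the whole index $n$ falls on one factor, another factor is $O(\delta)$. All other terms are bounded by $C\sL_n$. Thus, for $n\ge1$ and $r\le r_1$,
\begin{equation}\label{RS}
\|E_n(\mathcal R,r)\|_{L^1(I)}+\|E_n(\mathcal S,r)\|_{L^1(I)}\le C(\delta\sY_n+\sL_n)(r).
\end{equation}
In this subsection the constants may depend on $J$ and $n$, but not on $I$ or $r$.

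Since $v=\partial_t\Psi$, integration of the first equation of \eqref{frozen} over $I$ gives
\begin{equation}\label{int}
v(b)-v(a)=\divg\big(\bar G\nabla(\Psi(b)-\Psi(a))\big)+\divg\int_I(\mathcal R-\bar A\re Z)\dd t+|I|\Theta e_2 .
\end{equation}
Consequently,
\begin{equation}\label{intest}
E_n^-(v(b)-v(a),r)\le C\big(E_n(M(a),r)+E_n(M(b),r)\big)+C\big(\sZ_n+\delta\sY_n+\sL_n+|I|\sT_n\big)(r).
\end{equation}

\begin{proposition}\label{prop:short}
Let $1\le n\le N$. There are $\tau,r_1>0$ with the following property. Let $I=[a,b]\subset J$ with $|I|\le\tau$, and let $\sS$ be either of
\begin{align*}
\sS'(r)&=E_n^-(v(a),r)+E_n(M(c),r),\quad\text{with any }c\in I,\\
\sS''(r)&=E_n^-(v(b),r)+E_n(M(a),r)+E_n(M(b),r).
\end{align*}
Then, with $\mathsf H=\sS+\sL_n+|I|\sT_n$,
\[
\sup_{r\le r_1}\frac{\sY_n}{\mu^n}\le C\Big(1+\sup_{r\le r_1}\frac{\mathsf H}{\mu^n}\Big),\qquad\limsup_{r\to0}\frac{\sY_n}{\mu^n}\le C\limsup_{r\to0}\frac{\mathsf H}{\mu^n}.
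\]
\end{proposition}

\begin{proof}
From $\partial_tM=\nabla v$ we get $\sM_n\le\sS+\sV_n$. Apply Lemma \ref{lem:ell} at each time, and Lemma \ref{lem:par}, to \eqref{frozen}. By \eqref{RS},
\begin{align*}
\sZ_n(\lambda r)&\le C\lambda^n\sZ_n(r)+C(\delta\sY_n+\mathsf H)(r),\\
\sV_n(\lambda r)&\le C\lambda^n\sV_n(r)+C(\sZ_n+\delta\sY_n+\mathsf H)(r),
\end{align*}
with $C$ independent of $\lambda$. When $\sS=\sS''$, we have used \eqref{intest} to bound $E_n^-(v(a),r)$.

Let $K\ge1$ and $\widetilde\sY=\sV_n+K\sZ_n$. Then $\sY_n\le2\widetilde\sY+\sS$, and for $\delta\le1$,
\[
\widetilde\sY(\lambda r)\le C\big(\lambda^n+K^{-1}+K\delta\big)\widetilde\sY(r)+CK\mathsf H(r).
\]
Choose first $\lambda$, then $K$, and then $\tau$ and $r_1$, so that the coefficient of $\widetilde\sY(r)$ is at most $\frac12\lambda^{n/2}$. Lemma \ref{lem:iter} with $w=\mu^n$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:good}
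If $\sV_j(r)\le C\mu(r)^j$ for $r\le r_0$ on an interval $I$, then there is $h\in L^1(I)$ such that
\[
E_j^-(v(t),r)\le h(t)\,r^{1/2}\mu(r)^j,\qquad t\in I,\ r\le r_0 .
\]
In particular, $E_{j+1}^-(v(t),r)\le Ch(t)\mu(r)^{j+1}$.
\end{lemma}

\begin{proof}
Let $\rho_i=2^{-i}r_0$ and $h(t)=C\sum_i\rho_i^{1/2}\mu(\rho_i)^{-j}E_j(v(t),\rho_i)$. This function is integrable by hypothesis. The second inequality of \eqref{elem} gives the bound for $r=\rho_i$, and monotonicity gives it for all $r$. Finally, $r^{1/2}\le C\mu(r)$ by \eqref{mu}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}
Say that $(\mathrm P_n)$ holds on an interval if $\sY_j(r)\le C\mu(r)^j$ there, for all $j\le n$ and all small $r$. Property $(\mathrm P_0)$ follows from \eqref{apriori}. Property $(\mathrm P_{n-1})$ implies $\sL_n\le C\mu^n$. Call a time $a$ \emph{$n$-good} if $E_n^-(v(a),r)\le C\mu(r)^n$ for small $r$. By Lemma \ref{lem:good}, almost every time is $n$-good where $(\mathrm P_{n-1})$ holds.

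\emph{Proof of (1).} We show by induction on $n\le N$ that $(\mathrm P_n)$ holds on all compact subintervals of $(0,\infty)$. Assume this for $n-1$. Let $[a_*,b_*]\subset(0,\infty)$ contain $t_0$, and take $J=[a_*/2,b_*]$. Cover $[a_*,b_*]$ by finitely many consecutive intervals in $J$, of length at most $\tau$, whose left endpoints are $n$-good.

On an interval containing $t_0$, apply Proposition \ref{prop:short} with $\sS=\sS'$ and $c=t_0$. By \eqref{allj} we obtain $(\mathrm P_n)$ there. Then apply it to the neighboring intervals on both sides, taking for $c$ the common endpoint, and continue in this way. This gives $(\mathrm P_n)$ on $[a_*,b_*]$. For $n=N$ we obtain $E_N(M(t),r)\le C\varpi(r)$, which proves (1).

\emph{Proof of (2).} Suppose that (b) holds together with (a) or (c). Then the time $0$ is $n$-good for every $n\le N$, and $M\in\TT$ at one time. The same induction works on $[0,T]$, with $0$ as the first endpoint. It gives $(\mathrm P_N)$ on $[0,T]$, hence both (a) and (c).

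Suppose now that (a) and (c) hold. By the proof of (1), $(\mathrm P_N)$ holds on compact subintervals of $(0,\infty)$. Assume $(\mathrm P_{n-1})$ on $J=[0,1]$, and choose an $n$-good time $b\in(0,\tau]$. On $I=[0,b]$ we have $\sS''\le C\mu^n$. Proposition \ref{prop:short} gives $(\mathrm P_n)$ on $[0,b]$, and hence on $[0,1]$. At the last step $n=N$, \eqref{intest} gives $E_N^-(v(0),r)\le C\varpi(r)$. Moreover $E_0^-(v(0),r_0)<\infty$ by \eqref{int} and \eqref{apriori}. Lemma \ref{lem:D}(1) now yields (b). \qed

\begin{remark}\label{rem:unif}
Each good time can be chosen, in a prescribed interval of length $\tau/4$, so that $h$ does not exceed its average there. The constants and radii in the conclusion therefore depend only on $J$, on those in the hypotheses, on the bounds \eqref{apriori}, and on the rate at which $\delta\to0$. They are uniform when $x_0$ ranges over a compact set on which the hypotheses hold uniformly, because finitely many balls from Lemma \ref{lem:base} then suffice.
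\end{remark}

\section{Conservation of the regularity of the front}\label{sec:front}

Say that a set $\widetilde D$ is \emph{$s'$-flat} if, near $0$, it agrees almost everywhere with $\{y_2>0\}$ outside $\{|y_2|\le C|y|^{s'}\}$. The function $\varphi$ in Definition \ref{def} can be put in graph form and replaced by a Taylor polynomial. Hence $D$ is $C^{s'}$ at $x_*$ if and only if $\Phi^{-1}(D)$ is $s'$-flat for a chart
\begin{equation}\label{chart}
\Phi(y)=x_*+\mathcal O\,(y_1,\,y_2+P(y_1)),
\end{equation}
where $\mathcal O$ is a rotation and $P$ is a polynomial with $P(0)=0$.

\subsection{A geometric lemma}

\begin{lemma}\label{lem:geo}
Let $\Psi$ be a $C^{1,\kappa}$ diffeomorphism near $0$, let $\widetilde D$ be $s'$-flat, and let $1<s'\le s''\le s'+\kappa$. Put $\Gamma(y_1)=\Psi(y_1,0)$.
\begin{enumerate}[(1)]
\item If $\Psi(\widetilde D)$ is $C^{s'}$ at $\Psi(0)$ with defining function $\varphi$, then $\varphi(\Gamma(y_1))=O(|y_1|^{s'})$.
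\item If $\Gamma$ is a polynomial up to $O(|y_1|^{s'})$, then $\Psi(\widetilde D)$ is $C^{s'}$ at $\Psi(0)$.
\item If $\Gamma$ is a polynomial up to $O(|y_1|^{s''})$ and $\Psi(\widetilde D)$ is $C^{s''}$ at $\Psi(0)$, then $\widetilde D$ is $C^{s''}$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we write $H=\varphi\circ\Psi$, which is a $C^{1,\kappa}$ function, and we use $|\Psi(y)-\Psi(0)|\simeq|y|$.

(1) On the open set $\{y_2>C|y|^{s'}\}$ we have $H\ge-C|y|^{s'}$ almost everywhere, hence everywhere. Likewise $H\le C|y|^{s'}$ on $\{y_2<-C|y|^{s'}\}$. Since $H$ is Lipschitz, $H(y_1,0)=O(|y_1|^{s'})$.

(2) The approximating polynomial curve has nonzero derivative at $0$. Let $\varphi$ be a smooth defining function of this curve. Then $H(y_1,0)=O(|y_1|^{s'})$, and we choose the sign of $\varphi$ so that $\partial_2H(0)>0$. Near $0$ we have $H(y)=c(y)y_2+O(|y|^{s'})$ with $c(y)\simeq1$. Hence, where $|H|$ exceeds a large multiple of $|y|^{s'}$, so does $|y_2|$, and $H$ and $y_2$ have the same sign.

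(3) Let $\varphi$ be a defining function for $\Psi(\widetilde D)$. Then $H(y_1,0)=P_1(y_1)+O(|y_1|^{s''})$ for a polynomial $P_1$, and $P_1=O(|y_1|^{s'})$ by (1). In particular $c=\partial_2H(0)\ne0$. Put $\varphi_1(y)=P_1(y_1)+cy_2$. Since $|y_2|\le C|\varphi_1|+C|y|^{s'}$ and $s''\le s'+\kappa$, we have near $0$
\[
|H-\varphi_1|\le C|y|^{s''}+C|y_2||y|^\kappa\le C|y|^{s''}+\tfrac12|\varphi_1|.
\]
Where $|\varphi_1|$ exceeds a large multiple of $|y|^{s''}$, so does $|H|$, and the two functions have the same sign. Thus $\varphi_1$ is a defining function for $\widetilde D$ of order $s''$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:front} and Corollary \ref{cor:patch}}
If $t_0=0$, the hypothesis gives $u_0\in L^q$ near $x_0$, so \eqref{H} holds. In all cases $X_t\circ X_{t_0}^{-1}$ is a $C^{1,\kappa}$ diffeomorphism near $x(t_0)$, for some $\kappa\in(0,\frac14]$.

\emph{Step 1: the image of the approximating curve.} Suppose that $D(t_0)$ is $C^{s'}$ at $x(t_0)$. Take the chart \eqref{chart} in which $\widetilde D=\Phi^{-1}(D(t_0))$ is $s'$-flat. Let
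\begin{equation}\label{range}
s'\le s''\le\min\{s,s'+\kappa\},\qquad\text{with }s''=s\text{ or }s''\notin\N .
\end{equation}
We claim that $\Psi(t,y_1,0)$ is a polynomial up to $O(|y_1|^{s''})$.

If $s''\notin\N$, take $\varpi=r^{s''-1}$. If $s''=s\in\N$, take $\varpi=r^{s-1}(\eta(r)+r^{1/4})$, where $\eta$ is the sum of the moduli in the hypotheses. In both cases $\varpi\ge r^{s'-1/2}$ and $r^{s-2}\eta\le C\varpi/r$. Let $f$ be $\theta(t_0)$ or, if $t_0=0$, a component of $u_0$. Writing $f=P^+1_{D(t_0)}+P^-1_{D(t_0)^c}+R$, we have
\[
f\circ\Phi=\big[(P^+\circ\Phi)1_{\{y_2>0\}}+(P^-\circ\Phi)1_{\{y_2<0\}}+R\circ\Phi\big]+\big((P^+-P^-)\circ\Phi\big)\big(1_{\widetilde D}-1_{\{y_2>0\}}\big).
\]
The bracket belongs to $\DD$ by Lemma \ref{lem:D}(2), and the last term does by Lemma \ref{lem:D}(3). Since $\nabla\Phi$ is a polynomial, Theorem \ref{thm:flow} gives $\nabla\Psi(t)\in\TT$. By Lemma \ref{lem:taylor} with $\sigma=s''-1$, the function $\partial_1\Psi(t,y_1,0)$ is a polynomial up to $O(|y_1|^{s''-1})$. For integer $s''$ this uses the Dini condition. The claim follows by integration.

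\emph{Step 2: regularity is not lost.} If $D(t_0)$ is $C^s$ at $x(t_0)$, take $s'=s''=s$ and apply Lemma \ref{lem:geo}(2) to $\Psi(t)$.

\emph{Step 3: regularity is not gained.} Suppose that $D(t)$ is $C^s$ at $x(t)$, with defining function $\varphi$. The linear part of $\varphi\circ X_t\circ X_{t_0}^{-1}$ shows that $D(t_0)$ is $C^{\min\{s,1+\kappa\}}$ at $x(t_0)$. Suppose that it is $C^{s'}$ there with $s'<s$. Choose $s''$ as in \eqref{range}, with $s''=s$ or $s''\ge s'+\kappa/2$. By Step 1 and Lemma \ref{lem:geo}(3), $\widetilde D$ is $C^{s''}$ at $0$. As $\Phi$ is a smooth diffeomorphism, $D(t_0)$ is $C^{s''}$ at $x(t_0)$. We reach $s$ after finitely many steps. This proves Theorem \ref{thm:front}.

For a patch, $\theta(t_0)=1_{D(t_0)}$ has one-sided expansions of every order at every point. The maps $X_t\circ X_{t_0}^{-1}$ with $t,t_0>0$ are bi-Lipschitz by Lemma \ref{lem:base}(1), so they preserve Hausdorff dimension. Corollary \ref{cor:patch} follows. \qed

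\subsection{Proof of Corollary \ref{cor:unif}}
In both cases $\partial D(t)$ is a compact $C^{1,\kappa}$ curve. It suffices to show that $D(t)$ is $C^s$ at each point of this curve, with uniform constants and with normalized defining functions bounded in $C^{k+1}$. Indeed, write a piece of $\partial D(t)$ as the graph of a function $g$ with $|g'|\le1$. The implicit function theorem then gives, at each point $a$, a polynomial $P_a$ of degree at most $k$ with $|g(\xi)-P_a(\xi)|\le C|\xi-a|^{k+\gamma}$. By Campanato's characterization \cite{Cam}, this implies $g\in C^{k,\gamma}$, for $0<\gamma\le1$.

In case (1), the required property follows from Step 2 and Remark \ref{rem:unif}.

In case (2), place a point of $\partial D_0$ at the origin, and rotate the axes so that $\nabla\varphi_0(0)$ is a positive multiple of the second basis vector. The level curves $\varphi_0=y_2$ are graphs $x_2=g(x_1,y_2)$, with $g\in C^{k,\gamma}$ and $\partial_{y_2}g>0$. Put $y_1=\int_0^{x_1}\partial_{y_2}g(\xi,y_2)\dd\xi$. The map $\Phi:y\mapsto x$ is a chart of class $C^{k-1,\gamma}$, and
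\[
\partial_1\Phi=-(\nabla^\perp\varphi_0)\circ\Phi\in C^{k-1,\gamma}.
\]
Hence $\partial_1\nabla\Phi\in C^{k-2,\gamma}$. Taylor's formula and \eqref{elem} give $E_k(\nabla\Phi,r)\le Cr^{s-1}$ if $\epsilon<\gamma$. Thus $\nabla\Phi\in\TT$ with $\varpi=r^{s-1}$.

The functions $u_0\circ\Phi$ and $\theta_0\circ\Phi$ belong to $L^\infty_{y_2}C^{k-2,\gamma}_{y_1}$. They belong to $\DD$ by Taylor's formula in $y_1$ and Lemma \ref{lem:D}(2). Also \eqref{H} holds, and $\Phi^{-1}(D_0)=\{y_2>0\}$ near $0$. Theorem \ref{thm:flow}, Lemma \ref{lem:taylor} and Lemma \ref{lem:geo}(2) now give the required property, uniformly by Remark \ref{rem:unif}. \qed

\section{Optimality: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\emph{Step 1: the data.} Let $k=\lceil s\rceil$. Put $L(r)=r^{s-k}$ if $s<k$, and $L(r)=\log\log(e/r)$ if $s=k$. Let $\varpi(r)=r\varrho(r)$, which is a constant multiple of $r^k|L'(r)|$. With a cutoff $\chi\in C_c^\infty(B_{1/2}(0))$ equal to $1$ near $0$, define
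\[
g(x)=\chi(x)L(|x|)\re(x_1+ix_2)^{k+2},\qquad U=-\nabla^\perp\partial_1g .
\]
The polynomial factor is harmonic, so near $0$ every term of $\Delta g$ contains a derivative of $L$. Therefore $|\nabla^2\Delta g|\le C\varrho(|x|)$. Also, near $0$,
\begin{equation}\label{U}
|U(x)|\le C|x|^kL(|x|),\qquad U_2(x_1,0)=-\big((s+2)(s+1)+o(1)\big)x_1^kL(|x_1|).
\end{equation}
We treat the two statements together, on an interval $I=[0,b]$, with the following choices:
\begin{align*}
&\text{case (1):}&&u_0=-\Delta U,&&\theta_0=1_{D_0},&&\beta=1,&&Z_*=0;\\
&\text{case (2):}&&u_0=0,&&\theta_0=1_{D_0}+\Delta^2g,&&\beta=b,&&Z_*=(\partial_2+i\partial_1)\Delta g .
\end{align*}
Take $t_0=0$, $x_0=0$ and $\Phi(y)=y$. By Lemma \ref{lem:D}(2), $u_0$ and $\Theta$ belong to $\DD$, and \eqref{H} holds. The proof of Theorem \ref{thm:flow} gives $(\mathrm P_N)$ on $J=[0,1]$.

\emph{Step 2: the leading singularity of the flow.} Write $\langle f\rangle=\limsup_{r\to0}f(r)/\varpi(r)$. For $0<j<N$, \eqref{march} gives
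\[
\sY_j(\lambda r)\le C\lambda^j\sY_j(r)+C\varpi(r).
\]
Since $\varpi=o(\mu^j)$, Lemma \ref{lem:iter} yields $\sY_j=o(\mu^j)$. Hence $\langle\sL_N\rangle=0$. Proposition \ref{prop:short} with $\sS=\sS'$ and $c=0$ then gives $\langle\sY_N\rangle\le C\beta$ for $b\le\tau$. By Lemma \ref{lem:good}, $\langle E_N^-(v(b),\cdot)\rangle=0$ for almost every $b$. Fix such a small $b$, and put $\delta_b=\delta([0,b],b)+b$. Then $\delta_b\to0$ as $b\to0$. The constants $C$ below do not depend on $b$.

Here $\bar M$ is the identity matrix. In case (2) we have
\[
(\partial_1+i\partial_2)Z_*=i\Delta^2g,\qquad(\Delta^2g)e_2-\nabla\re Z_*=-\Delta U.
\]
In both cases, \eqref{frozen} and \eqref{int} thus give the following equations near $0$, for $W=\Psi(b)-y-\beta U$:
\begin{align*}
(\partial_1+i\partial_2)(Z-Z_*)&=i1_{\{y_2>0\}}+\divg\mathcal S,\\
\Delta W&=v(b)-\divg\int_I\mathcal R\dd t+\nabla\int_I\re(Z-Z_*)\dd t-b1_{\{y_2>0\}}e_2 .
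\end{align*}
Note that $E_N^-(1_{\{y_2>0\}},r)=0$. By \eqref{RS} and Lemmas \ref{lem:ell} and \ref{lem:iter}, the first equation gives
\[
\big\langle\|E_N(Z-Z_*,\cdot)\|_{L^1(I)}\big\rangle\le C\delta_b\beta .
\]
The second then gives $\langle E_N^-(\Delta W,\cdot)\rangle\le C\delta_b\beta$. Applying the same two lemmas to $(\partial_1-i\partial_2)W_j$, $j=1,2$, we obtain $\langle E_N(\nabla W,\cdot)\rangle\le C\delta_b\beta$.

Now use Lemma \ref{lem:taylor} with $\sigma=s-1$ and $d=k-1$, and integrate in $y_1$. Since $L(r)\to\infty$ as $r\to0$, there is a polynomial curve $\Gamma_*$ such that $\Gamma(y_1)=\Psi(b,y_1,0)$ satisfies, for small $y_1$,
\begin{equation}\label{lead}
|\Gamma(y_1)-\Gamma_*(y_1)-\beta U(y_1,0)|\le C\delta_b\beta\,|y_1|^kL(|y_1|).
\end{equation}

\emph{Step 3: conclusion.} Suppose that $D(b)$ is $C^{s_1}$ at $\Gamma(0)$, with a defining function $\varphi$ such that $|\nabla\varphi(\Gamma(0))|=1$. By Lemma \ref{lem:geo}(1),
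\[
\varphi(\Gamma(y_1))=O(|y_1|^{s_1})=o\big(|y_1|^kL(|y_1|)\big).
\]
In particular $\nabla\varphi(\Gamma(0))$ is orthogonal to $\Gamma'(0)=e_1+O(\delta_b)$, so it equals $\pm e_2+O(\delta_b)$. If $b$ is small enough, \eqref{U} and \eqref{lead} imply that
\[
|\varphi(\Gamma_*(y_1))|\simeq\beta|y_1|^kL(|y_1|)\qquad\text{as }y_1\to0 .
\]
The smooth function $\varphi\circ\Gamma_*$ would then be $o(|y_1|^{k-1})$ without being $O(|y_1|^k)$, which is impossible. This proves the failure for almost every small time. In case (1), Corollary \ref{cor:patch} extends it to every $t>0$. \qed

\section{Linear estimates: proof of Lemmas \ref{lem:taylor}--\ref{lem:D}}\label{sec:lin}

Below, $\chi\in C_c^\infty(Q_1)$ equals $1$ on $Q_{3/4}$, and $\mathcal B=B^\epsilon_{\infty,1}(\R^2)$. Taylor's formula in $y_1$ with integral remainder gives
\begin{equation}\label{tay}
E_n(f,\lambda)\le C\lambda^n\|\partial_1^nf\|_{C^1(Q_{1/2})},\qquad0<\lambda\le\tfrac12 .
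\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Let $\rho_i=2^{-i}r_1$. Let $P_i(\xi)=\sum_{j<N}c_{j,i}\xi^j$ be the restriction to $y_2=0$ of the interpolant $\Pi_Nf$ on $Q_{\rho_i}$. Then $|f(\xi,0)-P_i(\xi)|\le C\delta\varpi(\rho_i)$ for $|\xi|<\rho_i$, and so
\[
|c_{j,i+1}-c_{j,i}|\le C\delta\varpi(\rho_i)\rho_i^{-j}.
\]
If $j<d$, then $j<\sigma$, and $c_{j,i}$ converges to a limit $c_j$ with $\rho_i^j|c_j-c_{j,i}|\le C\delta\varpi(\rho_i)$. If $j\ge d$, then
\[
\rho_i^j|c_{j,i}|\le\rho_i^d\Big(C'+C\delta\sum_{l<i}\varpi(\rho_l)\rho_l^{-d}\Big).
\]
Take $P=\sum_{j<d}c_j\xi^j$, choose $i$ with $\rho_{i+1}\le|\xi|<\rho_i$, and compare $\sum_{l\le i}\varpi(\rho_l)\rho_l^{-d}$ with the integral in the statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ell}]
By scaling we may take $r=1$. Let $F$ satisfy $\partial_1^n(g-\divg F)=0$ in $Q_1$, and put $w=(\bar\alpha\cdot\nabla)^{-1}\divg(\chi F)$. This operator is a smooth homogeneous multiplier of order zero, and $\chi F$ has compact support. Hence $\|w\|_{\mathcal B}\le C\|F\|_1$.

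The distribution
\[
z=\partial_1^n(Z-w)=\partial_1^n(Z-\Pi_nZ-w)
\]
solves $\bar\alpha\cdot\nabla z=0$ in $Q_{3/4}$. It is therefore holomorphic in suitable linear coordinates. Use the mean value property with a smooth weight, and move the derivatives onto the weight. This gives $\|z\|_{C^1(Q_{1/2})}\le C(E_n(Z,1)+\|F\|_1)$. Now apply \eqref{tay} to $Z-w$, use $E_n(w,\lambda)\le C\|w\|_{\mathcal B}$, and take the infimum over $F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:par}]
The inequality is invariant under the change $v\mapsto rv(a+r^2t,ry)$, $F\mapsto r^2F(a+r^2t,ry)$. So we take $r=1$ and $I=[0,b]$, with $b$ arbitrary. Put $\mathcal L=\divg(\bar G\nabla)$. If $f\in\mathcal B$ is supported in $Q_1$, then
\begin{equation}\label{semi}
\|\nabla^2e^{t\mathcal L}f\|_{L^1(0,\infty;\mathcal B)}+\|\nabla e^{t\mathcal L}f\|_{L^2(0,\infty;\mathcal B)}\le C\|f\|_{\mathcal B}.
\end{equation}
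Indeed, the Littlewood--Paley blocks with $j\ge0$ satisfy $\|\Delta_je^{t\mathcal L}f\|_{L^\infty}\le Ce^{-c4^jt}\|\Delta_jf\|_{L^\infty}$ by \cite[Lemma 2.4]{BCD}. The low block satisfies $\|\nabla^m\Delta_{-1}e^{t\mathcal L}f\|_{L^\infty}\le C(1+t)^{-1-m/2}\|f\|_{L^1}$.

Let $F_0$ satisfy $\partial_1^n(v(0)-\divg F_0)=0$ in $Q_1$, and set
\[
w(t)=e^{t\mathcal L}\divg(\chi F_0)+\int_0^te^{(t-t')\mathcal L}\divg\big(\chi(F-\Pi_nF)\big)(t')\dd t'.
\]
By \eqref{semi} and Minkowski's inequality,
\[
\|\nabla w\|_{L^1(I;\mathcal B)}+\|w\|_{L^2(I;\mathcal B)}\le C\mathsf D,\qquad\mathsf D:=\|F_0\|_1+\|E_n(F,1)\|_{L^1(I)}.
\]
The distribution $z=\partial_1^n(v-w)$ solves $\partial_tz=\mathcal Lz$ in $Q_{3/4}$ and vanishes there at $t=0$. Extended by zero, it is a solution on $(-\infty,b)\times Q_{3/4}$, and so is $\nabla z$. Moreover,
\[
z=\partial_1^n(v-\Pi_nv-w),\qquad\nabla z=\partial_1^n(\nabla v-\Pi_n\nabla v-\nabla w).
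\]

Any solution of the form $\partial_1^nf$ satisfies
\[
\|\partial_1^nf(t)\|_{C^1(Q_{1/2})}\le C\int_{t-1}^t\|f(t')\|_{L^\infty(Q_{3/4})}\dd t'.
\]
To see this, multiply the solution by a cutoff, represent it by the heat kernel, and integrate by parts. The kernel is smooth where the derivatives of the cutoff are supported. Young's inequality in time now gives
\[
\|\nabla z\|_{L^1(I;C^1(Q_{1/2}))}+\|z\|_{L^2(I;C^1(Q_{1/2}))}\le C(\sV_n(1)+\mathsf D).
\]
Apply \eqref{tay} to $v-w$ and to $\nabla(v-w)$, and take the infimum over $F_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:D}]
(1) As in the proof of Lemma \ref{lem:ell}, there is a solution $Z$ of $(\partial_1+i\partial_2)Z=g$ near $0$ with finite norm. Increase $N$ so that \eqref{mu} holds. Lemmas \ref{lem:ell} and \ref{lem:iter} show that $Z\in\TT$, and $g=\partial_1\re Z-\partial_2\operatorname{Im}Z$.

For (2) and (3), let $K(y)=y/(2\pi|y|^2)$, so that $\divg K$ is the Dirac mass. For $f\in L^q(Q_r)$ put $f_r=f(r\,\cdot)1_{Q_1}$. Then
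\[
E_0^-(f,r)\le r\|K*f_r\|_1,\qquad\|K*f_r\|_{C^{1-2/q}(Q_1)}\le C\|f_r\|_{L^q},
\]
where we may assume $q<\infty$.

(2) If $\epsilon<1-2/q$, these bounds give $E_0^-(g,r_0)<\infty$ and $E_N^-(g,r)\le E_0^-(R,r)\le C\varpi(r)$. Now use (1).

(3) The function $g_r$ is bounded and supported in a strip of width $h=Cr^{s-1}$. For $0<\vartheta<1$ we have $|K(y)|\le|y_1|^{\vartheta-1}|y_2|^{-\vartheta}$, and so $|K*g_r|\le Ch^{1-\vartheta}$ on $Q_1$. Interpolation with the uniform $C^{1/2}$ bound gives
\[
E_0^-(g,r)\le Cr\|K*g_r\|_{C^{2\epsilon}(Q_1)}\le Cr^{1+(s-1)(1-\vartheta)(1-4\epsilon)}.
\]
The exponent exceeds $\sigma$ if $\vartheta$ and $\epsilon$ are small. Again (1) applies.
\end{proof}

\section{Appendix: proof of Lemma \ref{lem:base}}

Let $\mathbb P$ be the Leray projector. For $0\le t'<t$,
\begin{equation}\label{duh}
u(t)=e^{(t-t')\Delta}u(t')+\int_{t'}^te^{(t-\tau)\Delta}\mathbb P\big(\theta e_2-\divg(u\otimes u)\big)(\tau)\dd\tau .
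\end{equation}

(1) By the energy bound, there is $t'\in(t/2,t)$ with $\|\nabla u(t')\|_{L^2}^2\le C/t$. A solution with $H^1$ velocity data belongs to $C_tH^1\cap L^2_tH^2$, and its vorticity satisfies $\frac{\mathrm d}{\mathrm dt}\|\omega\|_{L^2}^2\le\|\theta_0\|_{L^2}^2$; see \cite[Proposition 3.1]{CMX} and its proof. By uniqueness, this applies from time $t'$. Hence $\|\nabla u(t)\|_{L^2}\le Ct^{-1/2}$, and by interpolation $\|u\otimes u(t)\|_{L^{16}}\le Ct^{-15/16}$.

Use \eqref{duh} with $t'=t/2$. The buoyancy term is bounded in $C^{3/2}$, because $\theta$ is bounded in $L^{16}$. For $t\le T$, the operator $e^{t\Delta}\mathbb P\divg$ maps $L^{16}$ to $L^\infty$ with norm $Ct^{-9/16}$, and to $C^{3/4}$ with norm $Ct^{-15/16}$. This gives $\|u(t)\|_{L^\infty}\le Ct^{-1/2}$ and $\|u(t)\|_{C^{3/4}}\le Ct^{-7/8}$, so that $\|u\otimes u(t)\|_{C^{3/4}}\le Ct^{-11/8}$. The same operator maps $C^{3/4}$ to $C^{3/2}$ with norm $Ct^{-7/8}$. A second use of \eqref{duh} gives $\|u(t)\|_{C^{3/2}}\le Ct^{-5/4}$.

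(2) This is a local smoothing estimate, in the spirit of \cite{JS}. Let $\psi_0$ be the stream function. Choose a ball $B$ centered at $x_0$ and a cutoff $\chi$ equal to $1$ on $2B$, such that $\chi\psi_0\in C^\beta$ with $0<\beta<1$. Write $u_0=a_0+b_0$, where $a_0=\nabla^\perp(\chi\psi_0)\in L^2$. Then $b_0=0$ on $2B$. Put $\kappa=\beta/4$ and $d(x)=\operatorname{dist}(x,\R^2\setminus2B)$. For $n\ge1$ define
\[
w(t,x)=\min\big\{n,\,(1+d(x)/\sqrt t)^\kappa\big\}.
\]
For $\tau<t$ this weight satisfies
\begin{equation}\label{weight}
w(t,x)\le w(\tau,x')\big(1+|x-x'|/\sqrt{t-\tau}\big)^\kappa .
\end{equation}

We estimate $wu$ in $L^4((0,t_1)\times\R^2)$, uniformly in $n$, using \eqref{duh} with $t'=0$. We have $w\le Ct^{-\kappa/2}$. The buoyancy term is $O(t)$ in $L^4(\R^2)$, and
\[
\|e^{t\Delta}a_0\|_{L^4}\le\|a_0\|_{L^2}^{1/2}\|e^{t\Delta}a_0\|_{L^\infty}^{1/2}\le Ct^{(\beta-1)/4}.
\]
So both terms are bounded in the weighted norm. Since $d=0$ on the support of $b_0$, we also have $w|e^{t\Delta}b_0|\le Ce^{2t\Delta}|b_0|$, which belongs to $L^4_{t,x}$.

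The kernel of $e^{t\Delta}\mathbb P\divg$ is bounded by $C(\sqrt t+|x|)^{-3}$. After multiplication by $(1+|x|/\sqrt t)^\kappa$, its $L^{4/3}$ norm is at most $Ct^{-3/4}$. By \eqref{weight}, Young's inequality in space and the Hardy--Littlewood--Sobolev inequality in time,
\[
\|wu\|_{L^4((0,t_1)\times\R^2)}\le C+C\|u\|_{L^4((0,t_1)\times\R^2)}\|wu\|_{L^4((0,t_1)\times\R^2)}.
\]
Finite-energy solutions belong to $L^4_{t,x}$ on bounded time intervals, so the last term is absorbed for small $t_1$. Letting $n\to\infty$, we find that
\[
h(t):=t^{1/4-\kappa/2}\|u(t)\|_{L^4(B)}\in L^4\big((0,t_1),\mathrm dt/t\big).
\]
Interpolation with (1) gives, for noninteger $m\in(0,\frac32)$,
\[
\|u(t)\|_{C^m(B)}\le Ct^{-(1+m)/2}\big(t^{\kappa/2}h(t)\big)^{\vartheta},\qquad\vartheta=\tfrac34-\tfrac m2 .
\]
Take $\epsilon_0=\kappa/8$, and $m=\epsilon_0$ or $m=1+\epsilon_0$. In both cases $\kappa\vartheta>\epsilon_0$, and H\"older's inequality gives the stated integrability on $(0,t_1)$. On $[t_1,T]$ it follows from (1). \qed

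\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BC} A. L. Bertozzi and P. Constantin, Global regularity for vortex patches. Comm. Math. Phys. \textbf{152} (1993), 19--28.
\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations. Ann. of Math. \textbf{130} (1989), 189--213.
\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Local properties of solutions of elliptic partial differential equations. Studia Math. \textbf{20} (1961), 171--225.
\bibitem{Cam} S. Campanato, Propriet\`a di una famiglia di spazi funzionali. Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 137--160.
\bibitem{Cha} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms. Adv. Math. \textbf{203} (2006), 497--513.
\bibitem{CMX} D. Chae, Q. Miao and L. Xue, Global regularity of non-diffusive temperature fronts for the 2D viscous Boussinesq system. arXiv:2110.06442.
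\bibitem{Che} J.-Y. Chemin, \emph{Perfect Incompressible Fluids}. Oxford University Press, 1998.
\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes. J. Differential Equations \textbf{121} (1995), 314--328.
\bibitem{Dan} R. Danchin, \'Evolution temporelle d'une poche de tourbillon singuli\`ere. Comm. Partial Differential Equations \textbf{22} (1997), 685--721.
\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density. Comm. Pure Appl. Math. \textbf{65} (2012), 1458--1480.
\bibitem{DP} R. Danchin and M. Paicu, Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de Boussinesq partiellement visqueux. Bull. Soc. Math. France \textbf{136} (2008), 261--309.
\bibitem{DZ} R. Danchin and X. Zhang, Global persistence of geometrical structures for the Boussinesq equation with no diffusion. Comm. Partial Differential Equations \textbf{42} (2017), 68--99.
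\bibitem{DK} H. Dong and S. Kim, Partial Schauder estimates for second-order elliptic and parabolic equations. arXiv:1005.1429.
\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, Global regularity for 2D Boussinesq temperature patches with no diffusion. Ann. PDE \textbf{3} (2017), Art. 14.
\bibitem{GG3} F. Gancedo and E. Garc\'ia-Ju\'arez, Regularity results for viscous 3D Boussinesq temperature fronts. Comm. Math. Phys. \textbf{376} (2020), 1705--1736.
\bibitem{HL} T. Hou and C. Li, Global well-posedness of the viscous Boussinesq equations. Discrete Contin. Dyn. Syst. \textbf{12} (2005), 1--12.
\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions. Invent. Math. \textbf{196} (2014), 233--265.
\bibitem{LLX} O. Lazar, Y. Li and L. Xue, On the regularity of temperature fronts for the 3D viscous Boussinesq system. arXiv:2205.10331.
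\bibitem{LXY} O. Lazar, L. Xue and J. Yang, Global regularity and infinite Prandtl number limit of temperature patches for the 2D Boussinesq system. arXiv:2405.02137.
\bibitem{MY} Q. Miao and J. Yang, Global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number. arXiv:2607.13803.
\end{thebibliography}
\end{document}
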